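\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp Furstenberg estimates for spheres and curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80 (primary) 28A78, 42B20 (secondary)}
\keywords{Furstenberg sets, spheres, incidences, Sobolev smoothing}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ex}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

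\begin{document}

\begin{abstract}
Let $d\geq5$, $s=d-2+\sigma\in(d-2,d-1]$ and $t\in(0,d+1]$. We show that a subset of $\R^d$ which meets a $t$-dimensional family of spheres in $s$-dimensional sets has dimension at least
\[s+\min\{t,\tfrac{\sigma+t}{2},1\},\]
and that this is sharp. The same lower bound holds in every dimension for transversal families of smooth hypersurfaces, for instance unit spheres. As an application, we bound the exceptional set for projections onto light rays in $\R^{d+1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $d\geq2$ and identify a sphere in $\R^d$ with its centre and radius, so that a family of spheres is a subset of $\R^{d+1}$. Throughout the paper we write
\[s=d-2+\sigma,\quad \sigma\in(0,1],\qquad\text{and}\qquad \Gamma_\sigma(t):=\min\{t,\tfrac{\sigma+t}{2},1\}.\]

\begin{definition}
Let $\{\Sigma_V\}_{V\in\Lambda}$ be a family of hypersurfaces with parameter set $\Lambda\subset\R^N$. A set $F\subset\R^d$ is an \emph{$(s,t)$-Furstenberg set} for this family if
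\[\dimH\{V\in\Lambda:\dimH(F\cap\Sigma_V)\geq s\}\geq t.\]
\end{definition}

We study the following problem. The restriction $s>d-2$ is natural, because all the spheres in a pencil can contain the same $(d-2)$-sphere.

\begin{question}\label{qt}
Given $s\in(d-2,d-1]$ and $t\in(0,d+1]$, what is the infimum $\mathfrak{s}_d(s,t)$ of $\dimH F$ over all $(s,t)$-Furstenberg sets $F$ for the family of all spheres in $\R^d$?
\end{question}

Our first result answers Question \ref{qt} completely when $d\geq5$. It leaves open the cases $d\leq3$, and $d=4$ with $s\leq\frac52$.

\begin{thm}\label{main}
Let $s\in(d-2,d-1]$ and $t\in(0,d+1]$. If $d\geq5$, or if $d=4$ and $s>\frac52$, then
\begin{equation}\label{form-main}
\mathfrak{s}_d(s,t)=
\begin{cases}
s+t, & \text{when } t\in(0,\sigma],\\
s+\frac{\sigma+t}{2}, & \text{when } t\in[\sigma,2-\sigma],\\
s+1, & \text{when } t\in[2-\sigma,d+1].
\end{cases}
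\end{equation}
\end{thm}

The lower bound is a special case of a theorem about graphs.

\begin{definition}\label{def-family}
A \emph{family} consists of a bounded set $\Lambda\subset\R^N$ and functions $\Phi_V\in C^\infty([-1,2]^{d-1})$, $V\in\Lambda$, such that
\[\|\Phi_V\|_{C^j}\leq C_j,\qquad \|\Phi_V-\Phi_{V'}\|_{C^j}\leq C_j|V-V'|,\qquad j\geq0.\]
Let $\Sigma_V$ be the graph of $\Phi_V$ over $[0,1]^{d-1}$, and write $D=\Phi_V-\Phi_{V'}$. The family is \emph{transversal} if, for all $x,V,V'$,
\[|D(x)|+|\nabla D(x)|\gtrsim|V-V'|.\]
It is \emph{cinematic} if, for all $x,V,V'$,
\[|D(x)|+|\nabla D(x)|+|\det\nabla^2D(x)|^{1/(d-1)}\gtrsim|V-V'|.\]
\end{definition}

\begin{thm}\label{main2}
Let $d\geq2$, $s\in(d-2,d-1]$ and $t>0$. Assume that the family is transversal, or that it is cinematic and $s>\frac{d+1}{2}$. Then every $(s,t)$-Furstenberg set $F$ satisfies
\[\dimH F\geq s+\Gamma_\sigma(t).\]
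\end{thm}

For lines in the plane this is the theorem of Ren--Wang \cite{RW}, which builds on Orponen--Shmerkin \cite{OS}, and we use it as a black box. Two further cases of Theorem \ref{main2} are known. Orponen--Py\"or\"al\"a--Yi \cite{OPY} treated transversal families in the plane, with less smoothness. For hyperplanes, the sharp bound is due to Nie \cite{Nie}, using an incidence theorem of Cs\"ornyei--Stull. Gan \cite{Gan} had found the formula in the setting of prime fields.

Circular Furstenberg sets were studied in \cite{Liu,FLO,GHORT,Xie}, and unions of full spheres in \cite{Mitsis,Wolff}. In higher dimensions one can view spheres as hyperplane sections of $S^d\subset\R^{d+1}$ and apply \cite{Nie}. This gives \eqref{form-main} only with $\max\{t-1,0\}$ in place of $t$. One can also slice by $2$-planes and apply \cite{FLO}, which gives $s+\min\{t,\sigma\}$. We know of no earlier sharp result for spheres in the range $\sigma<t<2-\sigma$.

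\subsection{Examples}
The first example shows that Theorem \ref{main2} gives the lower bound in Theorem \ref{main}. The other two give the upper bound.

\begin{ex}[Spheres and translates]
Near a given sphere and a given point on it, after a similarity, the spheres are graphs as in Definition \ref{def-family}. A sphere is determined smoothly by a point, the normal at that point, and the radius $r$. Hence
\[|V-V'|\sim|D(x)|+|\nabla D(x)|+|r-r'|.\]
Moreover $\nabla^2\Phi_V=r^{-1}H(\nabla\Phi_V)$, where $H(p)$ is a definite matrix depending smoothly on $p$. So if $|D(x)|+|\nabla D(x)|$ is much smaller than $|V-V'|$, all eigenvalues of $\nabla^2D(x)$ have size $\sim|V-V'|$. Thus spheres are locally cinematic, and unit spheres are locally transversal. Translates of a smooth graph with non-degenerate Hessian are also locally transversal. By countable stability of $\dimH$, Theorem \ref{main2} applies to all these families.
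\end{ex}

\begin{ex}[Case $t\leq2$]
The planar bound $\sigma+\Gamma_\sigma(t)$ is sharp, see \cite[Section 1]{RW}. Let $F_0\subset\R^2$ be a $(\sigma,t)$-Furstenberg set for lines. Then $F_0\times\R^{d-2}$ has dimension $\dimH F_0+d-2$, and it is an $(s,t)$-Furstenberg set for the hyperplanes $\ell\times\R^{d-2}$. Among three non-collinear points of $\R^2\times\{0\}$, one is missed by a $t$-dimensional subfamily. Inversion about that point turns this subfamily into spheres. Hence $\mathfrak{s}_d(s,t)\leq s+\Gamma_\sigma(t)$.
\end{ex}

\begin{ex}[Case $t\geq2$]
Let $K\subset[0,1]$ have dimension $\sigma$. The set $\R^{d-1}\times K$ has dimension $s+1$, and it meets every sphere in a non-empty open family in a set of dimension $s$. Hence $\mathfrak{s}_d(s,t)\leq s+1$.
\end{ex}

\subsection{Application}
For $\theta\in S^{d-1}$ and $v\in\R^{d+1}$, let $\pi_\theta(v)=v\cdot(\theta,1)$. These are the projections onto light rays.

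\begin{thm}\label{main3}
Let $d\geq5$, let $A\subset\R^{d+1}$ be Borel, and let $0<u\leq\min\{\dimH A,1\}$. Then
\[\dimH\{\theta\in S^{d-1}:\dimH\pi_\theta(A)<u\}\leq d-2+\max\{0,2u-\dimH A\}.\]
\end{thm}

The bound is sharp when $2u>\dimH A$. To see this, place the planar examples of Kaufman--Mattila \cite{KM} in the plane spanned by the first two coordinate axes.

\subsection{Proof ideas}
The starting point is the method of Yi \cite{Yi} for translates of a convex curve. Stationary phase gives an $L^2$-Sobolev estimate for the averaging operator. This estimate bounds the incidences of two measures by their energies. After parts of the point set are replaced by other pieces, as in Fu--Ren \cite{FR}, the bound yields the exponent $s+1$ for $s+t\geq2$.

We apply this mechanism on selected ranges of scales, and this makes it useful for all $t$. Call the hypersurfaces through a typical point the \emph{bush} of that point. On a range of scales where the bush is at least $(1-\sigma)$-dimensional, the Sobolev estimate gives the maximal gain. Where the bush grows more slowly, we pass to very small boxes. There the hypersurfaces are flat, and \cite{RW} applies. Where the bush does not grow at all, we intersect two of its members.

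The new difficulty for spheres is that these two members may be almost tangent, so that their intersection is thick. We recover the loss by replacing each point with a plate tangent to its bush, and applying the Sobolev estimate to the plates.

Several ingredients have precedents. Combining a Fourier argument with an argument for regular sets follows \cite{RW}, which draws on \cite{GSW}. The rescalings are those of \cite{OS23}, and boxes like those of Section \ref{sec4} appear in \cite{CPZ}. The slicing in Appendix \ref{appA} is close to \cite{CCLLMS}.

The Sobolev estimate for cinematic families gains $\frac{d-1}{2}$ derivatives, and this is the source of the condition $s>\frac{d+1}2$. We expect that this condition can be dropped when $d\geq3$, but we cannot prove it.

\begin{conjecture}
Formula \eqref{form-main} holds for $d\in\{3,4\}$ and all $s\in(d-2,d-1]$.
\end{conjecture}

\subsection{Outline of the paper}
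Section \ref{sec2} reduces all three theorems to Propositions \ref{pro-long} and \ref{pro-short}. The first is proved in Section \ref{sec3}, which contains the Sobolev estimates. The second is proved in Section \ref{sec4}. The estimate for hyperplanes needed there is derived from \cite{RW} in Appendix \ref{appA}.

\section{Preliminary}\label{sec2}

\subsection{Notations and definitions}
The scale $\delta$ runs through a sequence of dyadic numbers tending to $0$. We pass to subsequences freely, and $o(1)$ refers to this limit. A \emph{variable} is a random vector, given for each $\delta$ and bounded uniformly in $\delta$. For a variable $Z$ and $a\in[0,1]$, let $Z_a$ be the dyadic cube of side $\sim\delta^a$ containing $Z$. A \emph{label} is a finite tuple of such cubes. We say that a label $L'$ \emph{determines} a label $L$ if each value of $L'$ leaves $O(1)$ possible values of $L$.

\begin{definition}
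A label $L$ is \emph{uniform} with exponent $\h(L)$ if it takes at most $\delta^{-\h(L)-o(1)}$ values, each with probability at most $\delta^{\h(L)-o(1)}$.
\end{definition}

\begin{lemma}[Uniformisation]\label{lem-unif}
Let countably many labels be given, together with events $G$ such that $\PP(G)=\delta^{o(1)}$. There are events $G'\subset G$ with $\PP(G')=\delta^{o(1)}$, and numbers $\h(L)$, with the following property. For each given label $L$, every value taken by $L$ on $G'$ has $\PP$-probability $\delta^{\h(L)+o(1)}$. In particular, $L$ is uniform with exponent $\h(L)$ under $\PP(\,\cdot\mid G')$.
\end{lemma}
\begin{proof}
Each label has at most $\delta^{-O(1)}$ values, so we may discard the values whose probability is below a large power of $\delta$. For the first $k$ labels, pigeonhole the dyadic size of the probability of the value taken. This costs a power of $\log(1/\delta)$. Let $k\to\infty$ slowly, and pass to a subsequence along which the exponents converge.
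\end{proof}

To \emph{uniformise} some variables means to apply Lemma \ref{lem-unif} to all their labels with rational indices, and to condition on $G'$. The exponents are Lipschitz in the indices, so labels with real indices are then uniform too. We use three standard facts.

\textbf{(U1)} The exponent of a uniform label is the limit of its Shannon entropy divided by $\log(1/\delta)$. We write $\h$ for this limit also when the label is not uniform, and put
\[\h(L\mid L')=\h(L,L')-\h(L'),\qquad \I(L;L'\mid L'')=\h(L\mid L'')-\h(L\mid L',L'').\]
The chain rule and the usual entropy inequalities hold. If, outside an event of probability $o(1)$, each value of $L'$ leaves at most $\delta^{-\beta-o(1)}$ values of $L$, then $\h(L\mid L')\leq\beta$.

\textbf{(U2)} A uniform label keeps its exponent under conditioning on an event of probability $\delta^{o(1)}$. So we may add new variables and uniformise again without changing earlier exponents; we do this without comment. By Lemma \ref{lem-unif}, the new exponents can be read from the probabilities before conditioning. In particular, independent labels have $\I=0$ afterwards. Similarly, suppose that for every $\epsilon>0$ the conditional probability of the value of $L$, given $L'$, is at most $\delta^{\beta-\epsilon}$ outside an event of probability at most $\delta^{c(\epsilon)}$, where $c(\epsilon)>0$. Then $\h(L\mid L')\geq\beta$ afterwards.

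\textbf{(U3)} Let $L'$ and $(L,L')$ be uniform. By Markov's inequality, the following holds for all values of $L'$ outside a set of probability $\delta^{\epsilon-o(1)}$. Conditionally on that value, $L$ takes at most $\delta^{-\h(L\mid L')-\epsilon}$ values, each with probability at most $\delta^{\h(L\mid L')-\epsilon-o(1)}$. This has two consequences. First, we may condition on a \emph{typical} value of $L'$, after which countably many given labels $L$ are uniform with exponents $\h(L\mid L')$. Second, if $\h(Z_a\mid L')>0$, then two copies of $Z$ which are conditionally independent given $L'$ are at distance at least $C\delta^a$ with probability $1-o(1)$, for any fixed $C$.

\begin{definition}[Systems]
A \emph{system} consists of a family for each $\delta$, with $N$ and all constants independent of $\delta$, and of variables $X\in[0,1]^{d-1}$ and $V\in\Lambda$. We put
\[Y=\Phi_V(X),\qquad Z=(X,Y),\qquad S=\nabla\Phi_V(X),\]
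and require all labels of these variables to be uniform. The \emph{profiles} of the system are the Lipschitz functions
\begin{gather*}
\varphi(l)=\h(X_l\mid V_1),\qquad \psi(l)=\varphi(l)-(d-2)l,\\
f(a)=\h(V_a),\qquad g(a)=\h(V_a\mid Z_1),\qquad M(a)=f(a)-g(a)=\I(Z_1;V_a).
\end{gather*}
The system is \emph{admissible} if $\sigma\in(0,1)$, if $\psi(l)>\sigma l$ for all $l\in(0,1]$, and if the families are transversal, or they are cinematic and $s>\frac{d+1}{2}$.
\end{definition}

Thus $\varphi$ describes the points on a hypersurface, $f$ the family, and $g$ the bush of a point. Note that
\begin{equation}\label{form-s}
s>\tfrac{d+1}{2}\quad\Longrightarrow\quad d\geq4\quad\text{and}\quad 2-\sigma<\tfrac{d-1}{2}<s.
\end{equation}

\subsection{Reduction to incidence estimates}
The discretised form of our results is the following.

\begin{thm}\label{id-thm}
If an admissible system satisfies $f(a)\geq ta$ for all $a\in[0,1]$, then $M(1)\geq\Gamma_\sigma(t)$.
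\end{thm}

We use the discrete Frostman lemma \cite[Proposition A.1]{FO}. It says that a bounded set with Hausdorff content $\mathcal H^\beta_\infty\geq\kappa$ contains a finite set, with at most one point in each dyadic $\delta$-cube, whose normalised counting measure gives mass $\lesssim\kappa^{-1}r^\beta$ to every ball of radius $r\geq\delta$.

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $0<\sigma_0<\sigma_1<\sigma$ with $\sigma_0$ close to $\sigma$, and put $s_1=d-2+\sigma_1$. Fix also $t_1<t$ and $u>\dimH F$. There are $\kappa>0$ and a set of parameters $V$ with positive $\mathcal H^{t_1}_\infty$-content such that $\mathcal H^{s_1}_\infty(F\cap\Sigma_V)\geq\kappa$ for each of them. Cover $F$ by arbitrarily small dyadic cubes, with at most $\delta^{-u}$ cubes of each side length $\delta$.

Pigeonholing twice gives a side length $\delta$ and a set of parameters with $\mathcal H_\infty^{t_1}$-content $\gtrsim\log^{-2}(1/\delta)$ with the following property. For each of these parameters, the part of $\Sigma_V$ inside the $\delta$-cubes of the cover has $\mathcal H_\infty^{s_1}$-content $\gtrsim\log^{-2}(1/\delta)$. Choose $V$, and then $X$ given $V$, according to the measures from the discrete Frostman lemma, and uniformise.

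By (U2) we have $f(a)\geq t_1a$ and $\varphi(l)\geq s_1l$, and clearly $\h(Z_1)\leq u$. The system is admissible with parameter $\sigma_0$, so
\[u\geq \h(Z_1)=\varphi(1)+M(1)\geq s_1+\Gamma_{\sigma_0}(t_1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose the bound fails. Then there are $u'<u$ and
\[\max\{0,2u-\dimH A\}<\sigma<\sigma_1<1\]
such that $\Theta=\{\theta:\dimH\pi_\theta(A)<u'\}$ has dimension greater than $d-2+\sigma_1$. Choose $t<\dimH A$ with $\Gamma_\sigma(t)>u'$, and a compactly supported $t$-Frostman probability measure $\nu$ on $A$.

In a stereographic coordinate $x$, the vector $(\theta,1)$ is a positive multiple of $(2x,|x|^2-1,|x|^2+1)$. So, after localising $\Theta$ and changing coordinates linearly in $\R^{d+1}$, we may replace $\pi_\theta(V)$ by
\[\Phi_V(x)=v_0+v_1\cdot x+v_2|x|^2,\qquad V=(v_0,v_1,v_2).\]
This family is cinematic. For each $\theta\in\Theta$, cover the projection of $A$ by arbitrarily small dyadic intervals, with at most $\delta^{-u'}$ intervals of each length $\delta$. Pigeonhole a length $\delta$ and a subset of $\Theta$ with $\mathcal H_\infty^{d-2+\sigma_1}$-content $\gtrsim\log^{-2}(1/\delta)$, such that for every $\theta$ in this subset the $\delta$-intervals capture $\nu$-mass $\gtrsim\log^{-2}(1/\delta)$.

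Choose $X$ from this subset by the discrete Frostman lemma, and choose $V$ independently with law $\nu$. Uniformise inside the event that $\Phi_V(X)$ lies in one of the $\delta$-intervals for $X$. We obtain an admissible system with $f(a)\geq ta$ and
\[M(1)=\I(X_1;V_1)+\I(Y_1;V_1\mid X_1)\leq 0+u'.\]
This contradicts Theorem \ref{id-thm}.
\end{proof}

Theorem \ref{id-thm} follows from two propositions. The first concerns long ranges of scales, and the second infinitesimal ones.

\begin{proposition}\label{pro-long}
In an admissible system, let $0\leq a\leq c\leq b\leq1$. Assume that $g(r)>g(a)$ for $r\in(a,b]$, and that $g(r)-g(a)\geq(1-\sigma)(r-a)$ for $r\in[a,c]$. Then
\[M(b)-M(a)\geq\sigma(b-a)+(1-\sigma)(c-a).\]
\end{proposition}

\begin{proposition}\label{pro-short}
In an admissible system, $M'(a)\geq\sigma+g'(a)$ for almost every $a$ with $0<g'(a)\leq1-\sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{id-thm}]
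Let $a_0=\max\{a:g(a)=0\}$, so that $M(a_0)=f(a_0)$. For $b\in[a_0,1]$ define
\[\gamma(b)=\min_{r\in[a_0,b]}\{g(r)+(1-\sigma)(b-r)\},\qquad K=\{b\in[a_0,1]:\gamma(b)=g(b)\}.\]
The function $\gamma$ is non-decreasing and $(1-\sigma)$-Lipschitz, $\gamma\leq g$, and $\gamma$ has slope $1-\sigma$ off the closed set $K$. Let $c=\max K$. Proposition \ref{pro-long} on $[c,1]$ gives
\begin{equation}\label{form-top}
M(1)-M(c)\geq1-c.
\end{equation}
We claim that
\begin{equation}\label{form-middle}
M(c)\geq f(a_0)+\sigma(c-a_0)+g(c).
\end{equation}
This suffices. Indeed, adding $M(c)=f(c)-g(c)$ to \eqref{form-middle} and using \eqref{form-top} gives
\[M(1)\geq\tfrac12\big(f(a_0)+f(c)+\sigma(c-a_0)\big)+1-c\geq ta_0+\tfrac{\sigma+t}{2}(c-a_0)+(1-c)\geq\Gamma_\sigma(t).\]

To prove \eqref{form-middle}, we may assume $a_0<c$. Let $E_0$ be the set of $a\in K\cap[a_0,c)$ such that $g(r)>g(a)$ for all $r>a$. Then $a_0\in E_0$. Put $E=\overline{E_0}\cup\{c\}\subset K$ and
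\[\Omega(b)=M(b)-\sigma b-\gamma(b).\]
Since $\Omega$ is Lipschitz, it is enough to show that $\Omega'\geq0$ almost everywhere on $E$, and that $\Omega(\beta)\geq\Omega(\alpha)$ for every gap $(\alpha,\beta)$ of $E$.

Every point of $E\setminus E_0$ other than $c$ is the left endpoint of a gap, so $E\setminus E_0$ is countable. At almost every $a\in E_0$ we have $g'(a)=\gamma'(a)\leq1-\sigma$. If $g'(a)>0$, then $\Omega'(a)\geq0$ by Proposition \ref{pro-short}. If $g'(a)=0$, we use $M(b)-M(a)\geq\sigma(b-a)$ for $b>a$, which is Proposition \ref{pro-long} with its middle point equal to $a$.

Now let $(\alpha,\beta)$ be a gap. If $r\in K\cap(\alpha,\beta)$, then $r\notin E_0$, so $g$ is constant on a maximal interval $[r,r']$ with $r'>r$. This interval lies in $K$. So either $r'\in E_0$ or $r'\geq c$, and in both cases $r'\geq\beta$. Hence $g$ and $\gamma$ are constant on $[\alpha',\beta]$, where $\alpha'=\inf(K\cap(\alpha,\beta])$. On $[\alpha,\alpha']$ the function $\gamma$ has slope $1-\sigma$.

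If $\alpha'>\alpha$, then Proposition \ref{pro-long} for the triple $(\alpha,\alpha',\beta)$ gives $\Omega(\beta)\geq\Omega(\alpha)$. If $\alpha'=\alpha$, then $\alpha$ is a limit from the left of points $a_j\in E_0$. We have $M(\beta)-M(a_j)\geq\sigma(\beta-a_j)$ by Proposition \ref{pro-long}, and we let $j\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{pro-long}}\label{sec3}
In this section the system is admissible, and $\mu$ and $\nu$ are the laws of $Z$ and $V$.

\subsection{Sobolev estimates}
The next lemma is the smoothing estimate for averages over the family, in dual form and at a single frequency. Its proof is the classical stationary phase argument, see \cite{Mattila,Sogge}.

\begin{lemma}\label{lem-sobolev}
Let $\lambda\geq1$. Let $A_V(x,\omega)$ be amplitudes which are bounded in $C^\infty$ and supported in a fixed compact subset of $(-1,2)^{d-1}\times\R$. If $\lambda>1$, assume that they are supported in $|\omega|\sim1$. Put
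\[F(x,y)=\iint e^{2\pi i\xi(y-\Phi_V(x))}A_V(x,\xi/\lambda)\,d\xi\,d\nu(V).\]
Then
\[\|F\|_{L^2(\R^d)}^2\lesssim\lambda\iint(1+\lambda|V-V'|)^{-(2-\sigma)}\,d\nu(V)\,d\nu(V').\]
\end{lemma}
\begin{proof}
By Plancherel's identity in $y$, we have $\|F\|_2^2=\lambda\iint J(V,V')\,d\nu\,d\nu$, where
\[J(V,V')=\iint e^{-2\pi i\lambda\omega D(x)}A_V(x,\omega)\overline{A_{V'}(x,\omega)}\,dx\,d\omega.\]
Always $|J|\lesssim1$. Let $r=|V-V'|$, and assume that $\lambda>1$ and $\lambda r>1$. The function $D/r$ is bounded in $C^\infty$. Split the $x$-integral smoothly into $O(1)$ small pieces.

On a piece where $|D|\gtrsim r$ or $|\nabla D|\gtrsim r$, integration by parts in $\omega$ or in $x$ gives $O((\lambda r)^{-2})$. For a transversal family there are no other pieces. For a cinematic family, $|\det\nabla^2(D/r)|\gtrsim1$ on the other pieces, and stationary phase in $x$ gives $O((\lambda r)^{-(d-1)/2})$. This is enough by \eqref{form-s}.
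\end{proof}

\subsection{Estimating incidences}
Following \cite{Yi}, we turn Lemma \ref{lem-sobolev} into a bound for the incidences between $\mu$ and $\nu$.

\begin{lemma}\label{lem-incidence}
For each $c\in[0,1]$ there are $0\leq m\leq n\leq c$ such that
\[2\I(Z_c;V_c)-2c\geq\h(Z_n)+f(m)+(2-\sigma)(n-m)-(d+1)n.\]
\end{lemma}
\begin{proof}
Let $\rho=\delta^c$, let $C$ be a large constant, and put
\[\mathcal I=\rho^{-1}(\mu\times\nu)\{((x,y),V):|y-\Phi_V(x)|\leq C\rho\}.\]
By (U3), the label $(Z_c,V_c)$ takes at least $\delta^{-\h(Z_c,V_c)+o(1)}$ values $(q,q')$ with $\mu(q)\geq\delta^{\h(Z_c)+o(1)}$ and $\nu(q')\geq\delta^{\h(V_c)+o(1)}$. Each such product $q\times q'$ is counted in $\mathcal I$. Hence
\begin{equation}\label{form-lower}
\mathcal I\geq\delta^{\I(Z_c;V_c)-c+o(1)}.
\end{equation}

Choose a Schwartz function $k\geq\mathbf 1_{[-C,C]}$ with $\widehat k$ compactly supported, and a non-negative cutoff $\chi$ equal to $1$ on $[0,1]^{d-1}$. Then
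\[\mathcal I\leq\iint\rho^{-1}k\big(\rho^{-1}(y-\Phi_V(x))\big)\chi(x)\,d\nu(V)\,d\mu(x,y)=\sum_\lambda\int F_\lambda\,d\mu.\]
Here we decomposed $\widehat k(\rho\xi)$ into dyadic frequencies $1\leq\lambda\lesssim\rho^{-1}$. Each $F_\lambda$ has the form in Lemma \ref{lem-sobolev}, and so does $\lambda^{-|\alpha|}\partial^\alpha F_\lambda$ for every multi-index $\alpha$.

Write $\lambda=\delta^{-n}$, and let $q$ range over the dyadic cubes of side $\lambda^{-1}$. By the Sobolev embedding on each $q$,
\[\sum_q\sup_q|F_\lambda|^2\lesssim\lambda^d\sum_{|\alpha|\leq d}\|\lambda^{-|\alpha|}\partial^\alpha F_\lambda\|_2^2\leq\delta^{-(d+1)n-o(1)}\max_{m\leq n}\delta^{f(m)+(2-\sigma)(n-m)}.\]
In the last step we used Lemma \ref{lem-sobolev}, and the fact that $\nu$ gives mass at most $\delta^{f(m)-o(1)}$ to balls of radius $\delta^m$. Also $\sum_q\mu(q)^2\leq\delta^{\h(Z_n)-o(1)}$. Now apply the Cauchy--Schwarz inequality, sum over the $O(\log(1/\delta))$ frequencies, and compare with \eqref{form-lower}.
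\end{proof}

The next lemma is our version of the exponent $s+1$ in \cite{FR,Yi}.

\begin{lemma}\label{lem-saturation}
Let $c\in(0,1]$, and let $\gamma$ be a $(1-\sigma)$-Lipschitz function on $[0,c]$ with $\gamma(n)\leq\h(V_n\mid Z_n)$. If $\psi(n)+\gamma(n)>n$ for all $n\in(0,c]$, then $\I(Z_c;V_c)\geq c$.
\end{lemma}
\begin{proof}
Let $L$ be the maximum of $n-\I(Z_n;V_n)$ over $[0,c]$, and suppose that $L>0$. Apply Lemma \ref{lem-incidence} at a point where the maximum is attained. We obtain $m\leq n\leq c$ with
\[-2L\geq\h(Z_n)+f(m)+(2-\sigma)(n-m)-(d+1)n.\]
The right side vanishes if $n=0$, so $n>0$. By the chain rule,
\[\h(Z_n)\geq n-L+\varphi(n),\qquad f(m)\geq m-L+\gamma(m).\]
Substituting these bounds gives
\[0\geq\psi(n)+\gamma(m)+(1-\sigma)(n-m)-n\geq\psi(n)+\gamma(n)-n,\]
which is a contradiction.
\end{proof}

We also need to know that two tangent hypersurfaces locate their point of tangency.

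\begin{lemma}\label{lem-tangent}
Let $0\leq c<b\leq1$ and $J=(Z_b,S_b)$. If $\h(V_r\mid J,V_c)>0$ for all $r\in(c,b]$, then $\I(J;V_b\mid V_c)\geq\varphi(b-c)$.
\end{lemma}
\begin{proof}
Let $V'$ be a copy of $V$, conditionally independent of $(X,V)$ given $(J,V_c)$. By conditional independence,
\[\I(J;V_b\mid V_c)=\I(J;V'_b\mid V_c)\geq\I(J;V_b'\mid V_1)\geq\varphi(b-c)-\h(X_{b-c}\mid V_1,V_b').\]
Fix a small $\epsilon>0$. By (U3), $|V-V'|\geq\delta^{c+\epsilon}$ with probability $1-o(1)$. The function $D=\Phi_V-\Phi_{V'}$ satisfies $|D(X)|+|\nabla D(X)|\lesssim\delta^b$. These bounds persist, up to constants, if we replace $V$ and $V'$ by fixed parameters in the cubes $V_1$ and $V'_b$.

At every point where $|D|+|\nabla D|\lesssim\delta^b$, the cinematic condition shows that $\nabla D/|V-V'|$ is bi-Lipschitz on a ball of fixed radius. (Transversal families are cinematic.) So the set of such points is covered by $O(1)$ balls of radius $O(\delta^{b-c-\epsilon})$. Hence $\h(X_{b-c}\mid V_1,V_b')\leq(d-1)\epsilon$, and we let $\epsilon\to0$.
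\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-long}]
\textbf{Step 1: rescaling.} We may assume $a<b$. Choose a parameter $V^0\in\Lambda$ in each cube $V_a$, and condition on a typical value of $V_a$. Use the parameters $\delta^{-a}(V-V^0)$, the functions $\delta^{-a}(\Phi_V-\Phi_{V^0})$, and the scale $\delta^{b-a}$. This gives a family of the same type.

The new finest label of the point is determined by $(Z_1,V_a)$, and the new finest label of the parameter is $V_b$. Conditioning on less information increases entropy. So, in the old units, the new $\varphi$ is at least $\varphi$, and the new $g$ is at least $g(a+\cdot)-g(a)$. The new mutual information is at most $\I(Z_1;V_b\mid V_a)=M(b)-M(a)$. We may therefore assume that $a=0$ and $b=1$. We must show that
\begin{equation}\label{form-goal}
M(1)\geq\sigma+(1-\sigma)c.
\end{equation}

Put $\gamma(n)=(1-\sigma)\min\{n,c\}\leq g(n)$. Let $b_0$ be the supremum of those $r\in[0,1]$ for which $\psi(n)+\gamma(n)>n$ on $(0,r]$. Since $\psi(n)>\sigma n$, we have $b_0\geq c$. By continuity,
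\begin{equation}\label{form-b0}
b_0-\psi(b_0)=(1-\sigma)c\qquad\text{if }b_0<1.
\end{equation}

\textbf{Step 2: plates.} Let
\[\alpha=\max\{r\in[0,1]:\h(S_r\mid Z_1)=0\}.\]
So the slopes in a bush first separate at scale $\delta^\alpha$. Given $\beta\in[\alpha,1]$, put $\beta'=\min\{1,\alpha+\beta\}$. Let $x_0$ be the centre of the cube $X_\beta$, let $R=\Phi_V(x_0)$, and define
\[\Pi=(X_\beta,S_\alpha,R_{\beta'}).\]
This label describes a plate of width $\delta^\beta$ and thickness $\delta^{\beta'}$. By Taylor's formula and $\beta\geq\alpha$, it is determined by $(X_\beta,V_1)$, and also by $(Z_1,S_\alpha)$. Hence $\h(\Pi\mid Z_1)=0$, and
\begin{equation}\label{form-split}
M(1)=\I(\Pi;V_1)+\I(Z_1;V_1\mid\Pi).
\end{equation}

\textbf{Step 3: the second term.} We claim that
\begin{equation}\label{form-pair}
\I(Z_1;V_1\mid\Pi)\geq\psi(1-\alpha)-\psi(\beta)\qquad\text{if }\alpha+\beta<1.
\end{equation}
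Let $V'$ be a copy of $V$, conditionally independent of $(X,V)$ given $(Z_1,\Pi)$. As in Lemma \ref{lem-tangent},
\[\I(Z_1;V_1\mid\Pi)\geq\I(X_{1-\alpha};V_1'\mid V_1,\Pi)=\varphi(1-\alpha)-\varphi(\beta)-\h(X_{1-\alpha}\mid V_1,V_1',\Pi).\]
Fix a small $\epsilon>0$. We have $\h(S_{\alpha+\epsilon}\mid Z_1,\Pi)>0$. So by (U3), with probability $1-o(1)$, the function $D=\Phi_V-\Phi_{V'}$ satisfies
\[|D(X)|\lesssim\delta,\qquad|\nabla D(X)|\gtrsim\delta^{\alpha+\epsilon}.\]
Again we may replace $V,V'$ by fixed parameters in the cubes $V_1,V_1'$.

Divide the cube $X_\beta$ into $O(\delta^{-(d-1)\epsilon})$ cubes whose side is a small multiple of $\delta^{\beta+\epsilon}$. On the cube containing $X$, the gradient of $D$ varies by a small fraction of $|\nabla D(X)|$, since $\beta\geq\alpha$. So in that cube the set $\{|D|\lesssim\delta\}$ lies within $O(\delta^{1-\alpha-\epsilon})$ of a Lipschitz graph of dimension $d-2$. Therefore
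\[\h(X_{1-\alpha}\mid V_1,V_1',\Pi)\leq(d-2)(1-\alpha-\beta)+O(\epsilon),\]
and \eqref{form-pair} follows.

\textbf{Step 4: the case $\alpha<b_0$.} Take $\beta\in(\alpha,b_0)$. We replace each point by its plate. Let $\zeta$ be uniformly distributed in the unit cube, independently of $(X,V)$. Let $\widetilde X$ be the point of the cube $X_\beta$ with relative position $\zeta$, and put $\widetilde Z=(\widetilde X,\Phi_V(\widetilde X))$. By Taylor's formula, $(\Pi,\zeta_1)$ determines $\widetilde Z_{\beta'}$. Consequently
\[\I(\widetilde Z_{\beta'};V_{\beta'})\leq\I(\Pi;V_1),\]
and for $n\leq\beta'$,
\[\h(V_n\mid\widetilde Z_n)\geq\h(V_n\mid Z_1,\Pi,\zeta_1)=g(n)\geq\gamma(n).\]
The system $(\widetilde X,V)$ has profile $\widetilde\psi(n)=\psi(n)$ for $n\leq\beta$, and $\widetilde\psi(n)=\psi(\beta)+n-\beta$ for $n\geq\beta$. It is admissible. Since $\beta<b_0$ and $\gamma$ is non-decreasing, we have $\widetilde\psi(n)+\gamma(n)>n$ for all $n>0$. Lemma \ref{lem-saturation} now gives
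\[\I(\Pi;V_1)\geq\beta'.\]

If $b_0=1$, or if $\alpha+\beta\geq1$ for some $\beta\in(\alpha,b_0)$, this yields $M(1)\geq1$, which implies \eqref{form-goal}. Otherwise \eqref{form-split} and \eqref{form-pair} give
\[M(1)\geq\alpha+\beta+\sigma(1-\alpha)-\psi(\beta)\geq\sigma+\beta-\psi(\beta).\]
Letting $\beta\uparrow b_0$ and using \eqref{form-b0}, we obtain \eqref{form-goal}.

\textbf{Step 5: the case $\alpha\geq b_0$.} Now $c\leq\alpha$, and we take $\beta=\alpha$. If $\alpha=0$, then \eqref{form-pair} gives $M(1)\geq\psi(1)\geq\sigma$, as required.

Assume $\alpha>0$. For a transversal family $(Z_1,S_\alpha)$ determines $V_\alpha$, which would give $g(\alpha)=0$. So we are in the cinematic case, and $d\geq4$. For $r>0$ we have $\h(V_r\mid Z_\alpha,S_\alpha)\geq g(r)>0$. Since $\Pi$ determines $(Z_\alpha,S_\alpha)$, Lemma \ref{lem-tangent} gives $\I(\Pi;V_1)\geq\varphi(\alpha)$. If $\alpha\geq\frac12$, then $M(1)\geq s\alpha\geq1$. If $\alpha<\frac12$, then \eqref{form-split} and \eqref{form-pair} give
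\[M(1)\geq(d-2)\alpha+\psi(1-\alpha)\geq\alpha+\sigma(1-\alpha)\geq\sigma+(1-\sigma)c.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{pro-short}}\label{sec4}
We compare the system with a flat one in very small boxes. The flat estimate is the following; it is proved in Appendix \ref{appA}.

\begin{proposition}\label{pro-flat}
Let $U,P\in\R^{d-1}$ and $Q\in\R$ be variables. Put $z=(U,P\cdot U+Q)$ and $\ell=(P,Q)$, and assume that all their labels are uniform. Let $\sigma,\eta\in(0,1]$, and assume that
\[\h(U_b\mid\ell_1)\geq(d-2+\sigma)b,\qquad\h(P_b\mid z_1)\geq\eta b,\qquad b\in[0,1].\]
Then $\I(z_1;\ell_1)\geq\min\{1,\sigma+\eta\}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pro-short}]
Let $\mathcal A$ be the set of $a\in(0,1)$ at which $f$ and $g$ are differentiable and $0<g'(a)\leq1-\sigma$. In the cinematic case, a point $a\in\mathcal A$ with $f'(a)>s$ satisfies $M'(a)>s-(1-\sigma)\geq1$ by \eqref{form-s}. There is nothing to prove at such points, and in the cinematic case we remove them from $\mathcal A$.

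\textbf{Step 1: the bush is seen by the slopes.} We claim that for $a\in\mathcal A$,
\begin{equation}\label{form-slope}
\h(S_{a+b}\mid Z_1,V_a)\geq g'(a)b-o(b)\qquad\text{as }b\downarrow0.
\end{equation}
Put $T=\h(V_{a+b}\mid Z_1,S_{a+b},V_a)$. The left side of \eqref{form-slope} is at least $g(a+b)-g(a)-T$, so it suffices to show $T=o(b)$. For a transversal family $T=0$.

In the cinematic case, suppose $T>0$. Let $c\in[a,a+b)$ be the largest number with $\h(V_c\mid Z_1,S_{a+b},V_a)=0$. Then Lemma \ref{lem-tangent} applies to $c$ and $J=(Z_{a+b},S_{a+b})$. It gives
\[T\leq\h(V_{a+b}\mid J,V_c)\leq f(a+b)-f(c)-s(a+b-c)\leq o(b),\]
because $f'(a)\leq s$.

\textbf{Step 2: boxes.} Since $\varphi(l)\geq sl$ and $\varphi$ is Lipschitz, there are arbitrarily small $l>0$ with $\varphi'(l)\geq s$. Fix such an $l$. Let $x_0$ be the centre of the cube $X_l$, and let $R=\Phi_V(x_0)$. For $a\in[0,1-l]$ define
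\[B^a=(X_l,V_a,R_{a+l}),\qquad W(a)=\I(Z_1;B^a).\]
The labels $B^a$ refine as $a$ increases, so $W$ is non-decreasing; it is also Lipschitz. The label $B^a$ is determined by $(X_l,V_1)$. It is also determined by $(Z_1,V_a)$, because $V_a$ fixes $\Phi_V(x_0)-\Phi_V(X)$ up to $O(\delta^{a+l})$. Thus $\h(B^a\mid Z_1)=g(a)$. Since $f(a)\leq\h(B^a)\leq f(a)+dl$, we get
\begin{equation}\label{form-WM}
|W(a)-M(a)|\leq dl.
\end{equation}

\textbf{Step 3: linearisation.} Fix $a\in\mathcal A\cap(0,1-l)$ and $0<r<\min\{l,1-a-l\}$. Choose a parameter $V^0\in\Lambda$ in each cube $V_a$, and let $R^0$ be the centre of the interval $R_{a+l}$. Define the bounded variables
\[U=\delta^{-l}(X-x_0),\qquad P=\delta^{-a}\nabla(\Phi_V-\Phi_{V^0})(x_0),\qquad Q=\delta^{-a-l}(R-R^0),\]
and let $z$ and $\ell$ be as in Proposition \ref{pro-flat}. By Taylor's formula,
\begin{align*}
Y&=R^0+\Phi_{V^0}(X)-\Phi_{V^0}(x_0)+\delta^{a+l}\big(P\cdot U+Q+O(\delta^l)\big),\\
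S&=\nabla\Phi_{V^0}(X)+\delta^a\big(P+O(\delta^l)\big).
\end{align*}
So $(Z_1,B^a)$ determines $z_r$, and $B^{a+r}$ determines $\ell_r$. Hence
\[W(a+r)-W(a)=\I(Z_1;B^{a+r}\mid B^a)\geq\I(z_r;\ell_r\mid B^a).\]

Fix a small $\epsilon>0$. If $r$ is small enough, then for all $b\in[0,r]$,
\begin{align*}
\h(U_b\mid\ell_r,B^a)&\geq\h(X_{l+b}\mid V_1,X_l)=\varphi(l+b)-\varphi(l)\geq(s-\epsilon)b,\\
\h(P_b\mid z_r,B^a)&\geq\h(S_{a+b}\mid Z_1,V_a)\geq(g'(a)-\epsilon)b,
\end{align*}
where the last inequality is \eqref{form-slope}. Condition on a typical value of $B^a$, and apply Proposition \ref{pro-flat} at scale $\delta^r$. We obtain
\[W(a+r)-W(a)\geq(\sigma+g'(a)-2\epsilon)r\]
for all small $r$. Thus $W'\geq\sigma+g'$ almost everywhere on $\mathcal A\cap(0,1-l)$.

\textbf{Step 4: conclusion.} By \eqref{form-WM} and the monotonicity of $W$, for $0\leq\alpha<\beta\leq1-l$,
\[M(\beta)-M(\alpha)\geq\int_{[\alpha,\beta]\cap\mathcal A}(\sigma+g'(a))\,da-2dl.\]
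By (U2), the functions $M$ and $g$ do not depend on $l$. Let $l\to0$ and apply the Lebesgue differentiation theorem.
\end{proof}

\appendix
\section{An incidence estimate for hyperplanes}\label{appA}
We prove Proposition \ref{pro-flat}. A set $\mathcal P$ of dyadic $\delta$-squares is a \emph{$(\delta,t,C)$-set} if every ball of radius $r\geq\delta$ meets at most $Cr^t|\mathcal P|$ of them. A \emph{dyadic $\delta$-tube} is the union of the lines $v=\alpha u+\beta$ over $(\alpha,\beta)$ in a dyadic $\delta$-square in $[-1,1]\times\R$. We identify the tube with this square.

\begin{thm}[{Ren--Wang \cite[Theorem 4.1]{RW}}]\label{thm-RW}
Let $\sigma\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$. There is $\tau>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\tau})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\delta,\sigma,\delta^{-\tau})$-set of $\sim K$ dyadic $\delta$-tubes meeting $p$. Then
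\[\Big|\bigcup_{p\in\mathcal P}\mathcal T(p)\Big|\gtrsim_\epsilon\delta^{-\Gamma_\sigma(t)+\epsilon}K.\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{pro-flat}]
\textbf{Step 1: restating Theorem \ref{thm-RW}.} Let $d=2$. We claim that
\begin{equation}\label{form-RW}
\h(\ell_b)\geq tb\ \text{ and }\ \h(U_b\mid\ell_1)\geq\sigma b\ \text{ for all }b\quad\Longrightarrow\quad\I(z_1;\ell_1)\geq\Gamma_\sigma(t).
\end{equation}
After a bounded affine change of variables, $\ell\in[0,1)^2$ and $|U|<1$. The line $v=-Uu+(PU+Q)$ passes through $\ell$. So a value of $z_1$ gives a dyadic tube meeting the square $\ell_1$.

Keep the values of $(z_1,\ell_1)$ with probability at least $\delta^{\h(z_1,\ell_1)+o(1)}$. Then keep the values of $\ell_1$ which have probability at least $\delta^{\h(\ell_1)+o(1)}$ and retain half of their mass. If the $o(1)$ terms tend to zero slowly enough, we lose only probability $o(1)$. By uniformity, the remaining squares form a $(\delta,t,\delta^{-o(1)})$-set. The remaining tubes of each square form a $(\delta,\sigma,\delta^{-o(1)})$-set with $\delta^{-\h(z_1\mid\ell_1)+o(1)}$ elements. Pigeonhole this cardinality. Theorem \ref{thm-RW} gives $\h(z_1)\geq\Gamma_\sigma(t)+\h(z_1\mid\ell_1)$, which is \eqref{form-RW}.

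\textbf{Step 2: the planar case.} Let $u=\inf_{0<b\leq1}\I(z_1;\ell_b)/b$. Then
\[\h(\ell_b)=\I(z_1;\ell_b)+\h(\ell_b\mid z_1)\geq(u+\eta)b.\]
Applying \eqref{form-RW} at scale $\delta^b$ gives $\I(z_1;\ell_b)\geq\I(z_b;\ell_b)\geq\Gamma_\sigma(u+\eta)b$. Hence $u\geq\Gamma_\sigma(u+\eta)$. Since $\eta>0$, this forces $u\geq\min\{1,\sigma+\eta\}$.

\textbf{Step 3: slicing.} Let $d\geq3$. Choose $e$ uniformly from a $\delta$-net of $S^{d-2}$, independently of the other variables, and put $U^\perp=U-(U\cdot e)e$. For a vector $v$ with $|v|\lesssim1$ and for $\rho\geq\delta$,
\[\PP\{|v-(v\cdot e)e|\lesssim\delta\}\lesssim(\delta/|v|)^{d-2},\qquad\PP\{|v\cdot e|\lesssim\rho\}\lesssim\rho/|v|.\]

Fix $\epsilon>0$, and discard the atypical values of $\ell_1$ as in (U3). Given $\ell_1$, two independent copies of $U$ then have the same label $(U_b,U_1^\perp)$ with probability, averaged over $e$, at most
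\[\delta^{-\epsilon-o(1)}\sum_{\substack{\delta\leq r\lesssim\delta^b\\ r\text{ dyadic}}}r^{d-2+\sigma}(\delta/r)^{d-2}\leq\delta^{d-2+\sigma b-\epsilon-o(1)}.\]
By Markov's inequality and (U2), $\h(U_b,U_1^\perp\mid\ell_1,e_1)\geq d-2+\sigma b$. Since $\h(U_1^\perp\mid e_1)\leq d-2$, we obtain
\begin{equation}\label{form-slice}
\h((U\cdot e)_b\mid\ell_1,e_1,U_1^\perp)\geq\sigma b.
\end{equation}
In the same way, given a typical $z_1$, two independent copies of $P$ have the same label $(P\cdot e)_b$ with probability at most $\delta^{-\epsilon-o(1)}\sum_{r\geq\delta^b}r^\eta\delta^b/r\leq\delta^{\eta b-\epsilon-o(1)}$. Therefore
\begin{equation}\label{form-project}
\h((P\cdot e)_b\mid z_1,e_1)\geq\eta b.
\end{equation}

The label $L=(e_1,U_1^\perp)$ is determined by $(z_1,e_1)$, and $e$ is independent of $(z,\ell)$. Hence
\[\I(z_1;\ell_1)=\I(z_1;\ell_1\mid e_1)\geq\I(z_1;\ell_1\mid L).\]
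Condition on a typical value of $L$, and let $w$ be the centre of the cube $U_1^\perp$. Consider the planar variables
\[U'=U\cdot e,\qquad P'=P\cdot e,\qquad Q'=Q+P\cdot w.\]
Then $P'U'+Q'=P\cdot U+Q+O(\delta)$. So, at scale $\delta$, the planar point is determined by $z_1$ and the planar line by $\ell_1$. By \eqref{form-slice} and \eqref{form-project}, the planar variables satisfy the hypotheses of the proposition with $d=2$. Step 2 gives $\I(z_1;\ell_1\mid L)\geq\min\{1,\sigma+\eta\}$.
\end{proof}

\end{document}
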